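\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[The neutral Hitchin--Thorpe inequality]{The Hitchin--Thorpe inequality for neutral Einstein four-manifolds with symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Einstein metrics of signature $(2,2)$, the Hitchin--Thorpe inequality takes the form $2\chi+3|\tau|\le 0$. It is known to hold under pointwise restrictions on the Weyl tensor. We prove it, with no such restrictions, for every compact Ricci-flat four-manifold of this signature which has two linearly independent Killing fields. The main step is to show that an isometric action of the $2$-torus on such a manifold has no fixed points. For an arbitrary Einstein constant, we prove the inequality whenever the isometry group is noncompact or has a non-Abelian identity component.
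\end{abstract}

\maketitle

\section*{Introduction and main results}

A pseudo-Riemannian metric on a four-manifold is called \emph{neutral} if it has the signature $(2,2)$. Thorpe \cite{thorpe} and Hitchin \cite{hitchin} showed that the Euler characteristic $\chi$ and the signature $\tau$ of a compact oriented Riemannian Einstein four-manifold satisfy $2\chi\ge 3|\tau|$. The neutral counterpart of their inequality is
\begin{equation}\label{eq:HT}
2\chi+3|\tau|\le 0.\tag{$*$}
\end{equation}
It holds for the products of a round sphere and a closed hyperbolic surface with the sign of its metric reversed. It also holds for Petean's K\"ahler--Einstein metrics \cite{petean} on tori and on hyperelliptic, primary Kodaira and ruled surfaces.

Matsushita \cite{matsushita} and Law \cite{law}, see also \cite{matsushita-law}, obtained inequalities of this kind by restricting the algebraic type of the curvature at every point. Their method needs such restrictions. The Riemannian proof uses the inequalities $\tr (W^\pm)^2\ge0$ for the two halves of the Weyl tensor, while for a neutral metric the operators $W^\pm$ may have nonreal eigenvalues. The traces can then be negative, even if the metric is Ricci-flat and has three commuting Killing fields (Remark \ref{rem:kasner}).

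To our knowledge, it is an open problem whether \eqref{eq:HT} holds for all compact oriented neutral Einstein four-manifolds.

This paper settles the problem for Ricci-flat metrics whose isometry group has dimension at least two. No assumption is made about the Weyl tensor. The first step applies to every Einstein constant.

\begin{thmA}\label{thm:large}
Let $(M,g)$ be a compact oriented neutral Einstein four-manifold. If $\Iso(M,g)$ is noncompact, or has a non-Abelian identity component, then $W^+$ and $W^-$ have real eigenvalues everywhere, and \eqref{eq:HT} holds.
\end{thmA}

Torus actions require a global argument, which occupies most of the paper.

\begin{thmA}\label{thm:torus}
An effective isometric action of the $2$-torus on a compact oriented neutral Ricci-flat four-manifold has no fixed points. Consequently, $\chi=\tau=0$.
\end{thmA}

Together, the two theorems give our main conclusion.

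\begin{corA}\label{cor:main}
Every compact oriented neutral Ricci-flat four-manifold with two linearly independent Killing fields satisfies \eqref{eq:HT}.
\end{corA}

Compact simply connected four-manifolds have $\chi\ge2$, so an Einstein metric of neutral signature on one of them would violate \eqref{eq:HT}. The next result limits the symmetries of such a metric.

\begin{corA}\label{cor:positive}
The isometry group of a compact oriented neutral Einstein four-manifold with $\chi>0$ is compact. Its identity component is a torus of dimension at most two, and of dimension at most one if the metric is Ricci-flat.
\end{corA}

For instance, $S^2\times S^2$ has no toric neutral Ricci-flat metric, although the difference of two unit round metrics is toric, neutral and scalar-flat.

We do not solve the general problem. The cases left open are those of a compact isometry group whose identity component is trivial, or a circle, or, for nonzero scalar curvature, a $2$-torus.

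The proof of Theorem \ref{thm:torus} uses the linear system of Hauser and Ernst \cite{hauser-ernst}. Ansorg and Hennig \cite{ansorg-hennig, hennig-ansorg} integrated a system of this kind along the boundary of the orbit space of a Lorentzian vacuum metric, in order to compare the Ernst potentials on its axes and horizons. Proposition \ref{prop:product} is a neutral analog of their formulae. Its proof also uses the fact that the branching of solutions is preserved along characteristics, which underlies Alekseev's monodromy data \cite{alekseev}. In the Lorentzian case the potentials are complex. For neutral metrics they are real, and the obstruction comes from their being unable to change sign.

\section*{How the paper is organized}

The manifold $M$ is always connected, and its metric $g$ is of class $C^\infty$. Real-analyticity is never assumed. The two parts of the text are largely independent.

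\medskip

\noindent\textbf{Part I.} Section \ref{sec:frames} gives a compactness criterion for isometry groups, and Section \ref{sec:weyl} collects the facts we need about $W^\pm$. Theorem \ref{thm:large} is proved in Section \ref{sec:proofA}.

\medskip

\noindent\textbf{Part II.} Section \ref{sec:ode} deals with an ordinary differential equation. In Section \ref{sec:orbits} we describe the orbit space of a torus action with a fixed point, postponing one proof to Appendix \ref{app:triangle}. Section \ref{sec:flat} introduces a family of flat connections, used in Section \ref{sec:ernst} to compare two adjacent edges of the orbit space. Theorem \ref{thm:torus} and both corollaries follow in Section \ref{sec:proofB}.

\section{Invariant frame fields}\label{sec:frames}

The following is a simple case of a standard principle, cf.\ \cite{dambra-gromov}.

\begin{lem}\label{lem:frames}
Let $G$ be a closed subgroup of $\Iso(M,g)$, and let $\pi\colon\widehat U\to M$ be a $G$-equivariant local diffeomorphism. Suppose that $\widehat U$ is nonempty, has finite volume for $\pi^*g$, and admits a $G$-invariant frame field. Then $G$ is compact.
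\end{lem}

\begin{proof}
The group $G$ acts on the bundle of linear frames of $M$ as a closed group of automorphisms of the Levi-Civita parallelism, and hence properly. The frame field maps $\widehat U$ equivariantly into this bundle, and pushes the volume forward to a finite nonzero $G$-invariant measure. Some compact set has positive measure. If $G$ were noncompact, properness would provide infinitely many pairwise disjoint translates of that set.
\end{proof}

\section{The Weyl operators}\label{sec:weyl}

In this section $(M,g)$ is an oriented neutral Einstein four-manifold with scalar curvature $s$. We use $g$ to identify $1$-forms with vectors, and $2$-forms with skew-adjoint endomorphisms. The Hodge star splits $\Lambda^2$ into two bundles $\Lambda^\pm$ of Lie algebras isomorphic to $\mathfrak{sl}(2,\R)$. Each has an indefinite fibre metric, and $W^\pm$ is a traceless self-adjoint endomorphism of $\Lambda^\pm$. The curvature of $\Lambda^+$ is a $\Lambda^+$-valued $2$-form and, as in the Riemannian case,
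\begin{equation}\label{eq:curv}
\text{its self-dual part is a nonzero constant multiple of $W^++s/12$.}
\end{equation}

When $M$ is compact, the Gauss--Bonnet formula for indefinite metrics \cite{chern} and the signature theorem give, with a suitable labeling of $\Lambda^\pm$,
\begin{equation}\label{eq:GB}
2\chi\pm3\tau=-\frac1{4\pi^2}\int_M\Big(2\tr(W^\pm)^2+\frac{s^2}{24}\Big)\,\dd\mathrm{vol}_g.
\end{equation}
See \cite{law, matsushita-law}. Hence
\begin{equation}\label{eq:real}
\text{\eqref{eq:HT} holds if $W^+$ and $W^-$ have real eigenvalues everywhere.}
\end{equation}
Since $\Lambda^\pm$ has rank three,
\begin{equation}\label{eq:simple}
\text{if $W^\pm$ has a nonreal eigenvalue, then its eigenvalues are all simple.}
\end{equation}

\begin{rem}\label{rem:kasner}
The integrands in \eqref{eq:GB} can be negative. For real coordinates $t>0$ and $y$, a complex coordinate $\zeta$, and $k=(-1+\mathrm{i}\sqrt7)/2$, the neutral metric
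\[
\dd t^2+\operatorname{Re}\,(t^{2k}\,\dd\zeta^2)-t^4\,\dd y^2
\]
is a Kasner metric with the exponents $k,\bar k,2$. It is Ricci-flat, as both the exponents and their squares add up to $1$. The squared norm of its curvature tensor is $-16t^{-4}$ times the product of the exponents, that is, $-64t^{-4}$.
\end{rem}

\section{Proof of Theorem \ref{thm:large}}\label{sec:proofA}

Let $(M,g)$ be a compact oriented neutral Einstein four-manifold. A compact connected non-Abelian Lie group contains a subgroup locally isomorphic to $\mathrm{SU}(2)$. By \eqref{eq:real} and \eqref{eq:simple}, Theorem \ref{thm:large} is therefore a consequence of the next two lemmas.

\begin{lem}\label{lem:noncompact}
If the eigenvalues of $W^+$, or those of $W^-$, are all simple at some point, then $\Iso(M,g)$ is compact.
\end{lem}

\begin{proof}
It suffices to consider $W^+$. Let $U$ be the open set on which its eigenvalues are simple, and suppose that the group $G$ of orientation-preserving isometries is noncompact.

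At each point of $U$ there are orthonormal bases of $\Lambda^+$ in which $W^+$ is either diagonal, or the direct sum of a scalar and a matrix $\left[\begin{smallmatrix}\alpha&\beta\\-\beta&\alpha\end{smallmatrix}\right]$. Such bases are finite in number. They form a finite-sheeted covering $\widehat U$ of $U$, on which $G$ acts, and over which $\Lambda^+$ has a $G$-invariant trivialization.

The endomorphisms in $\Lambda^+$ generate the algebra of real $2\times2$ matrices. Thus, $G$-equivariantly,
\[
T\widehat U=\R^2\otimes S,\qquad
\Lambda^+=\operatorname{Sym}^2\R^2\otimes\Lambda^2S,\qquad
\Lambda^-=\Lambda^2\R^2\otimes\operatorname{Sym}^2S,
\]
where $S$ is a plane bundle, and $g$ is the tensor product of area forms in $\R^2$ and $S$. The Levi-Civita connection is the tensor product of a connection $\dd+\varGamma$ in the trivial bundle $\R^2$ and a connection $\nabla'$ in $S$, each preserving the area form. Both $\varGamma$ and $\nabla'$ are $G$-invariant. By Lemma \ref{lem:frames},
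\begin{equation}\label{eq:dependent}
\parbox{.75\textwidth}{any two $G$-invariant sections of $S$, defined on a $G$-invariant open set, are linearly dependent at every point.}
\end{equation}

By \eqref{eq:curv}, $\varGamma$ is not identically zero. Its components thus include an invariant section $\sigma$ of $S$ which has no zeros in some nonempty invariant open set. On that set, \eqref{eq:dependent} shows that every invariant $1$-form equals $\phi\otimes\sigma$ for some invariant $\R^2$-valued function $\phi$. The exterior product of two such $1$-forms lies in $\Lambda^-$. Moreover,
\[
\nabla(\phi\otimes\sigma)=(\dd\phi+\varGamma\phi)\otimes\sigma+\phi\otimes\nabla'\sigma .
\]
The components of $\dd\phi+\varGamma\phi$ are invariant $1$-forms, so the skew-symmetrization of the first term also lies in $\Lambda^-$. Let $\eta$ be the $\R^2$-valued function obtained by contracting the two $S$-factors of $\nabla'\sigma\in\R^2\otimes S\otimes S$. The $\Lambda^+$-component of $\dd(\phi\otimes\sigma)$ is then a multiple of the symmetric product $\phi\odot\eta$.

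Applying this to the entries of $\dd\varGamma+\varGamma\wedge\varGamma$, we see from \eqref{eq:curv} that the image of $W^++s/12$ is contained in $\R^2\odot\eta$. In particular, $\eta\ne0$. The plane $\R^2\odot\eta$ is the orthogonal complement of the null vector $\eta\odot\eta$, and so self-adjointness makes $\eta\odot\eta$ an eigenvector of $W^+$. This is impossible. A null eigenvector of a self-adjoint operator with simple eigenvalues would be orthogonal to a whole basis of complex eigenvectors.
\end{proof}

\begin{lem}\label{lem:su2}
If $\mathrm{SU}(2)$ acts on $(M,g)$ isometrically and nontrivially, then $W^\pm$ have real eigenvalues everywhere.
\end{lem}

\begin{proof}
By continuity, it suffices to consider the principal orbits. Their dimension is $2$ or $3$.

In the first case, the isotropy algebra is spanned by an endomorphism with the eigenvalues $\pm\mathrm{i},0,0$. It acts in each of $\Lambda^\pm$ as a nonzero infinitesimal rotation of a definite plane. Since $W^\pm$ is self-adjoint and commutes with this rotation, it is a scalar on that plane, and our claim follows.

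In the second case, we first show that the principal orbits are nondegenerate. Otherwise, one of them would be a null hypersurface, ruled by the integral curves of a left-invariant vector field $k\in\mathfrak{su}(2)$, with $\nabla_kk=\kappa k$. The metric induced on the plane $\mathfrak{su}(2)/\R k$ is Lorentzian, and the null shape operator $B$ is, up to a sign, the self-adjoint part of $\operatorname{ad}k$ on this plane. After rescaling $k$, we can choose a basis of the plane in which $\operatorname{ad}k=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$ and the metric is $\operatorname{diag}(a,-b)$, with $a,b>0$. Then
\[
\pm2B=\begin{bmatrix}0&-1-b/a\\1+a/b&0\end{bmatrix},\qquad \tr B=0,\qquad \tr B^2<0.
\]
As $\Ric(k,k)=0$, this contradicts the Raychaudhuri equation
\[
k(\tr B)=\kappa\tr B-\tr B^2-\Ric(k,k).
\]

Near a principal orbit we thus have, locally, $g=\pm\dd t^2+g_t$ for left-invariant metrics $g_t$ on $\mathrm{SU}(2)$, and the classical diagonalization argument applies. Let $B=g_0^{-1}\dot g_0/2$. The contracted Codazzi equation reads $\tr(B\operatorname{ad}X)=0$ for all $X\in\mathfrak{su}(2)$. Hence $B$ is self-adjoint for the Killing form, as well as for $g_0$. It follows that some Killing-orthogonal basis diagonalizes both $g_0$ and $\dot g_0$.

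The four automorphisms of $\mathfrak{su}(2)$ which are diagonal in this basis preserve $g_0$ and $\dot g_0$. They therefore preserve every $g_t$, since the Einstein condition includes a second-order ordinary differential equation for $g_t$. We obtain a Klein four-group of local isometries fixing the given point. It acts in each of $\Lambda^\pm$ with three distinct real characters, so that $W^\pm$ is diagonalizable over $\R$.
\end{proof}

\section{A singular differential equation}\label{sec:ode}

\begin{lem}\label{lem:ode}
Let $\varPi(u)$, $u\in[u_0,c]$, be a $C^1$ curve of projections of $\R^2$, with $c-u_0\le K$ and $|\varPi|,|1-\varPi|,|\varPi'|\le K$. For every solution $F$ of
\[
F'=\frac{\varPi F}{2(c-u)}
\]
on $[u_0,c)$, the limit $Z=\lim_{u\to c}\sqrt{c-u}\,F(u)$ exists. Furthermore:
\begin{enumerate}[\normalfont(a)]
\item $\varPi(c)Z=Z$;
\item $|Z|\le C\sqrt{c-u_0}\,|F(u_0)|$, where $C$ depends only on $K$;
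\item if $\varPi(c)\ne0$, then $Z\ne0$ for some solution $F$.
\end{enumerate}
\end{lem}

\begin{proof}
With $\varPi_c=\varPi(c)$, the function $Y=\sqrt{c-u}\,F$ satisfies
\[
Y'=-\frac{(1-\varPi_c)Y}{2(c-u)}+BY,\qquad B=\frac{\varPi-\varPi_c}{2(c-u)},\qquad |B|\le K/2 .
\]
For $t\le u$, the operator $R(u,t)=\varPi_c+\sqrt{(c-u)/(c-t)}\,(1-\varPi_c)$ has norm at most $2K$, and
\[
Y(u)=R(u,u_0)Y(u_0)+\int_{u_0}^uR(u,t)B(t)Y(t)\,\dd t.
\]
Gronwall's inequality gives $|Y|\le C|Y(u_0)|$. By dominated convergence,
\[
Z=\varPi_c\Big[Y(u_0)+\int_{u_0}^cBY\,\dd t\Big],
\]
which proves (a) and (b). For (c), replace $u_0$ with a point close to $c$, and let $Y$ take there a nonzero value in the image of $\varPi_c$.
\end{proof}

\section{The orbit space of a torus action}\label{sec:orbits}

In Sections \ref{sec:orbits}--\ref{sec:ernst}, $(M,g)$ is a compact oriented neutral Ricci-flat four-manifold with an effective isometric action of the torus $T^2$ which \emph{has a fixed point}. Given a basis $X_1,X_2$ of the Killing fields of the action, let $h$ be the matrix $[g(X_i,X_j)]$, viewed as a function on $Q=M/T^2$. We set
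\[
\Omega=\{\det h<0\}\subseteq Q,\qquad \rho=\sqrt{-\det h}.
\]
Over $\Omega$ the orbits are Lorentzian, and their orthogonal complements define a Lorentzian metric $\gamma$ on $\Omega$. A nontrivial isotropy group of a point over $\Omega$ is finite, and so it acts in the oriented Lorentzian normal plane as $\{\pm1\}$. Thus $\Omega$ is a surface, except possibly for isolated cone points of order two, at which $\dd\rho=0$. Near such a point we work in the local double covering.

For an Einstein metric of any signature, the two functions $*(X_1\wedge X_2\wedge\dd X_i)$ are constant \cite[proof of Theorem 7.1.1]{wald}. They vanish at the fixed point, so the distribution orthogonal to the orbits is integrable over $\Omega$. The equations $\Ric(X_i,X_j)=0$ then take the familiar form
\begin{equation}\label{eq:vacuum}
\dd(\rho\,h^{-1}{*}\dd h)=0,\quad\text{and their trace gives}\quad \dd{*}\dd\rho=0.
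\end{equation}
Here $*$ is the Hodge star of $\gamma$ for a local orientation. In local null coordinates $\lambda,\mu$ we may take $*\dd\lambda=\dd\lambda$ and $*\dd\mu=-\dd\mu$. By \eqref{eq:vacuum}, for some functions $U,V$,
\begin{equation}\label{eq:UV}
2\rho=U(\lambda)-V(\mu).
\end{equation}

At a fixed point $o$, the torus acts in $T_oM$ as a maximal compact torus of $\mathrm{SO}(2,2)$. Hence $T_oM$ is the orthogonal sum of two invariant definite planes of opposite signs. We call the basis $X_1,X_2$ \emph{adapted to $o$} if each $X_i$ rotates one of these planes with unit speed and fixes the other.

For such a basis, the component through $o$ of the zero set of $X_i$ is a closed totally geodesic surface with a definite metric. It is orientable, since $X_i$ orients its normal bundle, and it is rotated by the other Killing field. It is therefore a sphere, containing exactly one more fixed point. The images in $Q$ of these spheres will be called \emph{edges}, and those of the fixed points \emph{corners}. There are finitely many of each.

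Near a corner we use as coordinates on $Q$ the radii $x,y\ge0$ in the two planes, transferred to $M$ by the exponential mapping. Near an interior point of an edge we use the normal radius $x\ge0$ and a parameter $y$ along the edge. By Schwarz's theorem \cite{schwarz}, smooth invariant functions are smooth functions of $(x^2,y^2)$ or, respectively, of $(x^2,y)$. We apply this to the entries of $h$, and to the inner products of the gradients of $x^2$ and $y^2$ (or $y$), with the following result:
\begin{equation}\label{eq:smooth}
\parbox{.82\textwidth}{$h$ and $\gamma$ extend smoothly across the edges, invariantly under the reflections in them. The extension of $\gamma$ is Lorentzian, and $\rho$ equals $xy$ or, respectively, $x$, times a positive smooth reflection-invariant function.}
\end{equation}
Near a corner, in an adapted basis, we also get smooth functions $a_1,a_2,a_3$ with
\begin{equation}\label{eq:corner}
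h_{11}=a_1x^2,\qquad h_{22}=a_2y^2,\qquad h_{12}=a_3x^2y^2,\qquad a_1a_2<0.
\end{equation}

By \eqref{eq:smooth}, the restriction of $*\dd\rho$ to an edge is smooth, and nonzero except at the endpoints. The integral of its absolute value will be called the \emph{length} of the edge. A change of the basis $X_1,X_2$ multiplies all lengths by the same factor.

For $a>0$, let $T_a$ denote the triangle $\{(p,q)\in\R^2:|q|\le p<a\}$.

\begin{lem}\label{lem:triangle}
Let the two edges $e_1,e_2$ meeting at a corner $o$ have lengths at least $L$. Then there is a mapping $\varphi\colon T_{\sqrt L}\to Q$ with the following properties.
\begin{enumerate}[\normalfont(a)]
\item It sends $(0,0)$ to $o$, the side $q=p$ into $e_1$, the side $q=-p$ into $e_2$, and all other points into $\Omega$.
\item In the above coordinates on $Q$, it is a local diffeomorphism, and it maps the lines $p=\mathrm{const}$ and $q=\mathrm{const}$ to null curves.
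\item $\rho\circ\varphi=(p^2-q^2)/2$.
\end{enumerate}
\end{lem}

The proof is given in Appendix \ref{app:triangle}. We do not claim that $\varphi$ is injective, or that all two-dimensional orbits in $M$ are nondegenerate.

\section{A family of flat connections}\label{sec:flat}

Fix $o,e_1,e_2,L$ and $\varphi$ as in Lemma \ref{lem:triangle}, along with a basis adapted to $o$ such that $X_i=0$ over $e_i$. We pull $h$ and $\rho$ back to $T_{\sqrt L}$, and set
\begin{equation}\label{eq:coordinates}
z=\frac{p^2+q^2}2,\qquad u=p^2=z+\rho,\qquad v=q^2=z-\rho .
\end{equation}
With $*\dd p=\dd p$ and $*\dd q=-\dd q$ we have $*\dd\rho=\dd z$ and $*\dd z=\dd\rho$. On either side $q=\pm p$, the function $z$ is thus the length measured along the edge from $o$.

Let $\varepsilon=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$, and define
\begin{equation}\label{eq:Theta}
P=h\varepsilon=\begin{bmatrix}-h_{12}&h_{11}\\-h_{22}&h_{12}\end{bmatrix},\qquad
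\varTheta=\dd P+\rho^{-1}P\,{*}\dd P.
\end{equation}
Since $\varepsilon h\varepsilon=\rho^2h^{-1}$, we have $P^2=\rho^2$, and \eqref{eq:vacuum} gives $\dd\varTheta=0$. We write $\varTheta_p,\varTheta_q$ for the components of $\varTheta$, and similarly in other coordinates. Subscripts on $P$ and $\rho$ denote partial derivatives. Then $\varTheta_p=(1+P/\rho)P_p$ and $\varTheta_q=(1-P/\rho)P_q$, so that
\begin{equation}\label{eq:eigen}
P\varTheta_p=\rho\,\varTheta_p,\qquad P\varTheta_q=-\rho\,\varTheta_q,\qquad \tr\varTheta_p=2\rho_p=2p.
\end{equation}

\begin{rem}\label{rem:smooth}
The form $\rho^{-1}P\,\dd P$ extends smoothly to all edges and corners of $Q$. Indeed, along any edge, in a basis whose first vector vanishes over that edge, both $P$ and $\dd P$ are strictly lower triangular, by \eqref{eq:smooth}. A change of basis replaces $P$ with a constant multiple of a conjugate of $P$. Hence $P\,\dd P$ vanishes along the edges in every basis, and it is divisible by $\rho$. In particular, $\varTheta$ is smooth on all of $T_{\sqrt L}$.
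\end{rem}

By \eqref{eq:eigen}, the matrix $\varTheta_u=\varTheta_p/(2p)$ has trace $1$ and determinant $0$. Thus
\begin{equation}\label{eq:projection}
\text{$\varTheta_u$ is a projection of rank one wherever $p>0$.}
\end{equation}

The next lemma is the integrability of the Hauser--Ernst system \cite{hauser-ernst}. We verify it in our signature.

\begin{lem}\label{lem:flat}
For every $c\in(0,L)$, the system
\begin{equation}\label{eq:linear}
F_p=\frac{\varTheta_pF}{2(c-p^2)},\qquad F_q=\frac{\varTheta_qF}{2(c-q^2)},
\end{equation}
imposed on $F\colon T_{\sqrt c}\to\R^2$, has a unique solution with any prescribed value at any given point.
\end{lem}

\begin{proof}
The coefficients are smooth on the convex set $T_{\sqrt c}$, so it suffices to check the integrability condition where $\rho>0$. Let $N=\partial_q\varTheta_p=\partial_p\varTheta_q$. As $p^2-q^2=2\rho$, that condition reads
\begin{equation}\label{eq:zero}
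4\rho N=\varTheta_q\varTheta_p-\varTheta_p\varTheta_q.
\end{equation}
Differentiating the first two relations of \eqref{eq:eigen} with respect to $q$ and $p$, respectively, and subtracting, we obtain
\[
2\rho N=(P_q-\rho_q)\varTheta_p-(P_p+\rho_p)\varTheta_q.
\]
On the other hand, $P\,\dd P+(\dd P)P=2\rho\,\dd\rho$, and so \eqref{eq:eigen} yields
\[
\varTheta_q\varTheta_p=2(P_q-\rho_q)\varTheta_p,\qquad
\varTheta_p\varTheta_q=2(P_p+\rho_p)\varTheta_q.
\]
This proves \eqref{eq:zero}.
\end{proof}

\section{The Ernst potentials of adjacent edges}\label{sec:ernst}

We keep the notation of Section \ref{sec:flat}. Let $f_1$ be the restriction of $h_{22}$ to the side $q=p$, and $f_2$ the restriction of $h_{11}$ to the side $q=-p$. Both are functions of $z\in[0,L)$, nonzero for $z>0$. By \eqref{eq:smooth} and \eqref{eq:corner}, $h_{12}/\rho^2$ is smooth on $T_{\sqrt L}$. We denote its restrictions to the two sides by $b_1,b_2$, and set
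\[
\psi_i(z)=2\int_0^zf_i\,b_i\,\dd z,\qquad i=1,2.
\]
The real functions $f_i\pm\psi_i$ are the \emph{Ernst potentials} of the edge $e_i$.

Near a point of either side other than the corner, $z$ and $\rho$ are coordinates. By \eqref{eq:smooth}, $P$ is even in $\rho$, so that $P=P^0(z)+\rho^2P^1(z)+O(\rho^4)$. At the side $q=p$, the equality $\det h=-\rho^2$ gives
\[
P^0=\begin{bmatrix}0&0\\-f_1&0\end{bmatrix},\qquad
P^1=\begin{bmatrix}-b_1&-1/f_1\\ \cdot&b_1\end{bmatrix},
\]
while at the side $q=-p$,
\[
P^0=\begin{bmatrix}0&f_2\\0&0\end{bmatrix},\qquad
P^1=\begin{bmatrix}-b_2&\cdot\\1/f_2&b_2\end{bmatrix}.
\]
The dots stand for entries which we do not need. Now $\varTheta_z=P_z+\rho^{-1}PP_\rho$, and so, on the two sides, respectively,
\begin{equation}\label{eq:sides}
\varTheta_z=\begin{bmatrix}0&0\\-(f_1-\psi_1)'&2\end{bmatrix}
\qquad\text{and}\qquad
\varTheta_z=\begin{bmatrix}2&(f_2+\psi_2)'\\0&0\end{bmatrix}.
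\end{equation}
Also, $P^0P^0_z=0$. Near either side, away from the corner, this yields
\begin{equation}\label{eq:close}
\varTheta_u-\varTheta_v=\varTheta_\rho=P_\rho+\rho^{-1}PP_z=O(\rho).
\end{equation}

\begin{lem}\label{lem:bounded}
Let $F$ and $\widetilde F$ be solutions of \eqref{eq:linear}. If $F$ is bounded on the side $q=p$ of $T_{\sqrt c}$, and $\widetilde F$ is bounded on the side $q=-p$, then $F$ and $\widetilde F$ are linearly dependent.
\end{lem}

\begin{proof}
In the variable $u$, the first equation of \eqref{eq:linear} is $F_u=\varTheta_uF/[2(c-u)]$. Since $c<L$, the projections \eqref{eq:projection} are smooth up to and beyond the closed segment $p=\sqrt c$. Lemma \ref{lem:ode} therefore applies, with constants independent of $q$. For every solution $F$, and $|q|<\sqrt c$, we get a limit
\[
Z_F(q)=\lim_{p\to\sqrt c}\sqrt{c-p^2}\,F(p,q),\qquad\text{with}\qquad \varTheta_uZ_F=Z_F.
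\]
The functions $\sqrt{c-p^2}\,F(p,\cdot)$ satisfy the second equation of \eqref{eq:linear}. By continuous dependence on parameters and initial values, so does $Z_F$, along the segment $p=\sqrt c$. Thus $Z_F$ vanishes either identically or nowhere. By Lemma \ref{lem:ode}(c), the solutions with $Z_F=0$ form a space of dimension at most one. We will show that it contains both $F$ and $\widetilde F$.

For $q$ close to $\sqrt c$ we use the variable $v=q^2$. On our segment, $2\rho=c-v$. Hence \eqref{eq:close} and the equality $\varTheta_uZ_F=Z_F$ give
\[
\frac{\dd Z_F}{\dd v}=\frac{\varTheta_vZ_F}{2(c-v)}=\frac{Z_F}{2(c-v)}+O(|Z_F|).
\]
Unless $Z_F=0$, Gronwall's inequality shows that $\sqrt{c-v}\,|Z_F|$ stays bounded away from $0$ as $v\to c$. On the other hand, the line $q=\mathrm{const}$ begins on the side $q=p$, at $u=v$. Lemma \ref{lem:ode}(b), with $u_0=v$, yields
\[
|Z_F(q)|\le C\sqrt{c-v}\,|F(q,q)|.
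\]
For our $F$ the right-hand side tends to $0$, and so $Z_F=0$. The same argument at the other end of the segment gives $Z_{\widetilde F}=0$.
\end{proof}

\begin{prop}\label{prop:product}
On the interval $0<z<L$,
\begin{equation}\label{eq:product}
(f_1-\psi_1)(f_2+\psi_2)=(f_1+\psi_1)(f_2-\psi_2)=-4z^2.
\end{equation}
\end{prop}

\begin{proof}
Fix $c\in(0,L)$, and write $E_1=f_1-\psi_1$ and $E_2=f_2+\psi_2$. Along either side $u=v=z$, so that \eqref{eq:linear} becomes $2(c-z)\,\dd F/\dd z=\varTheta_zF$. By \eqref{eq:sides}, this equation has the solutions
\[
F=\Big(1,\ \frac{E_1(c)-E_1(z)}{2(c-z)}\Big)\ \text{ on }q=p,\qquad
\widetilde F=\Big(\frac{E_2(z)-E_2(c)}{2(c-z)},\ 1\Big)\ \text{ on }q=-p.
\]
Both are bounded, and Lemma \ref{lem:flat} extends them to solutions on $T_{\sqrt c}$. By Lemma \ref{lem:bounded}, their values at the corner are linearly dependent. As $E_1(0)=E_2(0)=0$, these values are $(1,\,E_1(c)/(2c))$ and $(-E_2(c)/(2c),\,1)$. Hence $E_1(c)E_2(c)=-4c^2$.

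Replacing $X_1$ with $-X_1$ changes the signs of $\psi_1,\psi_2$ and preserves $f_1,f_2$. This gives the other equality.
\end{proof}

\begin{rem}
As a check of the signs, consider the flat metric $\dd x^2+x^2\dd\theta_1^2-\dd y^2-y^2\dd\theta_2^2$. It has $\rho=xy$, $z=(x^2+y^2)/2$, $f_1=-2z$, $f_2=2z$ and $\psi_1=\psi_2=0$, in agreement with \eqref{eq:product}.
\end{rem}

\section{Proofs of Theorem \ref{thm:torus} and Corollaries \ref{cor:main} and \ref{cor:positive}}\label{sec:proofB}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Suppose that the action has a fixed point. Choose an edge $e_1$ of least length, one of its corners $o$, and a basis adapted to $o$ with $X_1=0$ over $e_1$. Let $L$ be the length of $e_1$, and let $e_2$ be the other edge at $o$. Then Sections \ref{sec:flat} and \ref{sec:ernst} apply, and \eqref{eq:product} gives
\begin{equation}\label{eq:final}
(f_1^2-\psi_1^2)(f_2^2-\psi_2^2)=16z^4\qquad\text{for }0<z<L.
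\end{equation}

By \eqref{eq:corner}, $f_1/z$ has a nonzero limit as $z\to0$, and so $\psi_1=O(z^2)$. Thus $f_1^2-\psi_1^2$ is positive for small $z>0$. By \eqref{eq:final} it never vanishes, so it is positive on all of $(0,L)$.

The functions $f_2$ and $\psi_2$ are bounded on $(0,L)$. Indeed, $f_2$ is continuous on the compact edge $e_2$, while \eqref{eq:sides} and Remark \ref{rem:smooth} show that $f_2+\psi_2$ is the integral of a $1$-form which is smooth on all of $e_2$. Hence \eqref{eq:final} bounds $f_1^2-\psi_1^2$ from below by a positive constant for $z$ close to $L$. The same bound then holds for $f_1^2$.

However, as $z\to L$, the point of $e_1$ with the parameter $z$ tends to the other corner of $e_1$. That corner is a fixed point, and so $f_1=g(X_2,X_2)\to0$. This contradiction shows that there are no fixed points.

A generator of a dense one-parameter subgroup of $T^2$ now has no zeros, so that $\chi=0$. It is a Killing field of an invariant Riemannian metric, and the existence of such a field without zeros forces all Pontryagin numbers to vanish \cite{bott}. Hence $\tau=0$.
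\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If Theorem \ref{thm:large} does not apply, then the identity component of $\Iso(M,g)$ is a torus of dimension at least two, and Theorem \ref{thm:torus} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:positive}]
Since \eqref{eq:HT} fails, Theorem \ref{thm:large} shows that $\Iso(M,g)$ is compact and that its identity component is a torus. As $\chi\ne0$, the torus has a fixed point. It therefore embeds in $\mathrm{SO}(2,2)$, and has dimension at most two. In the Ricci-flat case, Theorem \ref{thm:torus} excludes dimension two.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:triangle}}\label{app:triangle}

We first construct $\varphi$ near the corner, in the extended chart of \eqref{eq:smooth}. The reflections $r_1,r_2$ in the two edges interchange the two null foliations, and $r_1r_2=-1$. Choose a null coordinate $\lambda$ which is odd under $r_1r_2$, and let $\mu=\lambda\circ r_1$. After possibly changing the sign of $\lambda$, the orbit space is given by $|\mu|\le\lambda$, and the edges $e_1,e_2$ by $\mu=\lambda$ and $\mu=-\lambda$.

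We normalize \eqref{eq:UV} by $U(0)=0$. Since $\rho$ vanishes on both lines $\mu=\pm\lambda$, the functions $U$ and $V$ are equal and even. By \eqref{eq:smooth}, $U''(0)>0$. Thus $U$ has a smooth odd increasing square root near $0$. Its values at $\lambda$ and $\mu$ are null coordinates $p,q$ with $2\rho=p^2-q^2$, which gives $\varphi$ on some small triangle.

By Zorn's lemma, $\varphi$ has a maximal extension, with the properties (a)--(c), to a triangle $T_a$ with $a\le\sqrt L$. Suppose that $a<\sqrt L$. We call $q\in[-a,a]$ \emph{regular} if $\varphi$ extends, with the same properties, to a neighborhood of $(a,q)$ in the sector $|q|\le p$. The regular values form an open subset of $[-a,a]$.

In null coordinates, such an extension has the form $(p,q)\mapsto(\lambda(p),\mu(q))$, where $U(\lambda(p))-p^2$ is constant. In particular, $U'\ne0$ there. This makes the extension locally unique, and shows that it avoids the cone points. If all $q$ are regular, the local extensions fit together on a larger triangle, contrary to maximality. It remains to prove that all $q$ are regular.

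\smallskip

\emph{The values $\pm a$.} Since $a^2<L$, the points $\varphi(p,\pm p)$ tend, as $p\to a$, to an interior point of an edge. Near that point we have the coordinates $z,\rho$, where $z$ is the primitive of $\pm{*}\dd\rho$ which measures length along the edge from $o$. As long as $\varphi$ stays in this chart, it pulls $z$ and $\rho$ back to $(p^2+q^2)/2$ and $(p^2-q^2)/2$. Near $(a,\pm a)$ it therefore coincides with the inverse of the chart $(\sqrt{z+\rho},\pm\sqrt{z-\rho})$. That inverse is the required extension.

\smallskip

\emph{The remaining values.} Assume that $|q_0|<a$ and that all $q\in(q_0,a]$ are regular. We must show that $q_0$ is regular. The null curve $\omega(q)=\varphi(a,q)$, $q>q_0$, satisfies $2\rho\circ\omega=a^2-q^2$. For $q$ close to $q_0$, the function $\rho\circ\omega$ is thus strictly monotone, with a positive limit as $q\to q_0$. By compactness of $Q$, the curve accumulates at some point $m\in\Omega$ as $q\to q_0$.

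Choose a null coordinate square $|\lambda|,|\mu|\le\delta$ in $\Omega$, centered at $m$, in which \eqref{eq:UV} holds. Suppose that $\omega(q)$ does not converge to $m$. Then it travels infinitely often from points arbitrarily close to $m$ to the boundary of the square. We may assume that it does so along lines $\lambda=\mathrm{const}$, towards $\mu=\delta$. The oscillation of $\rho$ on these segments tends to $0$, so $V$ is constant on $[0,\delta]$. This contradicts strict monotonicity of $\rho\circ\omega$.

Hence $\omega(q)\to m$. We may assume that, for some $q_1\in(q_0,a)$, the curve $\omega$ restricted to $(q_0,q_1]$ lies inside the square, on the line $\lambda=0$. Near $(a,q_1)$ we have $\varphi(p,q)=(\lambda(p),\mu(q))$, where $\lambda(p)$ is smooth and $\lambda'(a)\ne0$.

For $p<a$ close to $a$, the curve $q\mapsto\varphi(p,q)$ is regular and null, and it ends on an edge. As $q$ decreases from $q_1$, it therefore runs along the line $\lambda=\lambda(p)$, through $\mu=0$, until it leaves the square. The function $\mu\circ\varphi$ along these segments does not depend on $p$, since the curves $p\mapsto\varphi(p,q)$ belong to the other null foliation.

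Consequently, $\mu(q)$ extends smoothly, with nonzero derivative, past the parameter at which it vanishes. By continuity in $p$, it agrees with $\mu\circ\omega$ wherever both are defined, so that parameter is $q_0$. The mapping $(p,q)\mapsto(\lambda(p),\mu(q))$ now extends $\varphi$ to a neighborhood of $(a,q_0)$, and \eqref{eq:UV} shows that it still satisfies (c). Thus $q_0$ is regular.\qed

\end{document}
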